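# Pullback of cotangent modules under maps that preserve exceptional curve families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikonen, Lučić and Pasqualetto proved that a continuous map between metric measure spaces satisfying $\operatorname{Mod}_p\Gamma\le K\operatorname{Mod}_p\varphi\Gamma$ induces a pullback of Gigli's cotangent modules. We construct the pullback assuming only that $\operatorname{Mod}_p\varphi\Gamma=0$ implies $\operatorname{Mod}_p\Gamma=0$. For maps of bounded multiplicity, we prove that this condition is also necessary. For $p>1$ it is equivalent to having bounded outer dilatation outside sets of arbitrarily small capacity, and this equivalence fails for $p=1$. No doubling, Poincaré or dimension hypothesis is used.

## 1. Introduction

A metric measure space is a complete separable metric space with a Borel measure that is finite on bounded sets. Throughout, $(X,m_X)$ carries an exponent $p\in[1,\infty)$ and $(Y,m_Y)$ carries an exponent $q\in[1,\infty)$. Modulus, Sobolev functions and cotangent modules on each space refer to its exponent.

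A curve is a continuous map on a compact interval. As in [ILP], curves need not be injective, and our proofs use this. A curve family is *exceptional* if its modulus is zero. "A.e. curve" means every nonconstant curve outside an exceptional family.

### Previous results

Heinonen, Koskela, Shanmugalingam and Tyson [HKST1] pulled back Cheeger differentials by quasiconformal maps between Ahlfors regular spaces with a Poincaré inequality. For arbitrary spaces, the strongest result we know is that of Ikonen, Lučić and Pasqualetto [ILP, Theorem 3.4]. If $1<p=q<\infty$ and $\varphi\colon X\to Y$ is continuous with *bounded outer dilatation*,
$$\operatorname{Mod}_p\Gamma\le K\operatorname{Mod}_p\varphi\Gamma\quad\text{for all }\Gamma,\tag{1}$$
then $df\mapsto d(f\circ\varphi)$ extends to the cotangent modules. They deduce that quasiconformal homeomorphisms induce isomorphisms, and preserve the local dimension and the reflexivity of these modules. The proof rests on Williams's theorem [W], extended to continuous maps: (1) implies that $\varphi$ is locally Sobolev, with
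$$\int (g\circ\varphi)^p\rho_\varphi^p\,dm_X\le K\int g^p\,dm_Y\quad\text{for Borel }g\ge0.\tag{2}$$

Related results also assume a norm bound or Sobolev regularity.

- Gigli, Pasqualetto and Soultanis [GPS] differentiate Sobolev maps, after replacing $m_Y$ by a measure depending on the map.
- Menovschikov and Ukhlov [MU], Sboev [S], and Vodopyanov and Sboev [VS] describe homeomorphisms of metric measure spaces that induce bounded composition operators.
- Oleinik [O] shows, under hypotheses that include finite Hausdorff dimension, that a map is Sobolev if all its Lipschitz post-compositions are.

In Euclidean space, Renggli [R] and Caraman [C] characterized quasiconformality by the invariance of families of *infinite* modulus. Invariance of families of *zero* modulus, studied here, is a much weaker condition.

### New results

**Definition.** A Borel map $\varphi\colon X\to Y$ is *nonsingular* if, for every exceptional family $\Delta$ in $Y$ and for a.e. curve $\gamma$ in $X$, the composition $\varphi\circ\gamma$ is a curve that does not belong to $\Delta$.

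For continuous $\varphi$ this says exactly that
$$\operatorname{Mod}_q\varphi\Gamma=0\ \Longrightarrow\ \operatorname{Mod}_p\Gamma=0.$$

Let $\mathcal A(X)$ be the space of Borel functions $f\colon X\to\mathbb R$ such that $f\circ\gamma$ is continuous and of bounded variation for a.e. curve $\gamma$. It contains the Borel Newtonian functions, and Gigli's differential extends to it (Lemma 3.3).

A *speed bound* for a map $\varphi$ on $X$ is a measurable $G\colon X\to[0,\infty]$ such that, for a.e. unit speed curve $\gamma$, the curve $\varphi\circ\gamma$ is absolutely continuous and $|(\varphi\circ\gamma)'|\le G\circ\gamma$ a.e. No integrability of $G$ is required.

**Theorem 1 (pullback).** *Let $\varphi\colon X\to Y$ be nonsingular. Then $\varphi$ has an a.e. least speed bound $\rho_\varphi$. It is finite a.e. and vanishes a.e. on the preimage of every $m_Y$-null set.*

*Moreover, $f\circ\varphi\in\mathcal A(X)$ for every $f\in\mathcal A(Y)$, and there is a unique continuous linear map $\varphi^*\colon L^0(T^*Y)\to L^0(T^*X)$ with*
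$$\varphi^*(a\,df)=(a\circ\varphi)\,d(f\circ\varphi)\tag{3}$$
*for all $f\in\mathcal A(Y)$ and all Borel $a\colon Y\to\mathbb R$. It satisfies*
$$|\varphi^*\omega|\le\rho_\varphi\,|\omega|\circ\varphi,\qquad \rho_\varphi=\operatorname*{ess\,sup}_{|\omega|\le1}|\varphi^*\omega|.\tag{4}$$
*Nonsingular maps are closed under composition, and $(\psi\circ\varphi)^*=\varphi^*\psi^*$.*

Under (1), inequalities (2) and (4) show that $\varphi^*$ restricts to the operator of [ILP]. The next theorem shows that, for homeomorphisms in particular, our hypothesis cannot be weakened.

**Theorem 2 (necessity).** *Let $\varphi\colon X\to Y$ be Borel and at most $N$-to-one for some $N<\infty$. If $f\circ\varphi\in\mathcal A(X)$ for every bounded continuous $f\in N^{1,q}(Y)$, then $\varphi$ is nonsingular.*

**Theorem 3 (structure).** *Let $\varphi\colon X\to Y$ be Borel.*

(a) *Suppose $1<p\le q$. Then $\varphi$ is nonsingular if and only if, for every closed ball $D\subset X$ and every $\varepsilon>0$, there are a compact set $F\subset D$ with $\operatorname{Cap}_p(D\setminus F)<\varepsilon$ and a constant $C$ such that $\varphi|_F$ is continuous and*
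$$(\operatorname{Mod}_p\Gamma)^{1/p}\le C(\operatorname{Mod}_q\varphi\Gamma)^{1/q}\quad\text{for all families }\Gamma\text{ in }F.\tag{5}$$
*In that case one can also arrange that $\|1_F\varphi^*\omega\|_p\le C\|\omega\|_q$ for all $\omega\in L^q(T^*Y)$.*

(b) *Suppose $q<p$. Then $\varphi$ is nonsingular if and only if it is constant along a.e. curve.*

**Corollary 4.** *Let $\varphi\colon X\to Y$ be a bijection such that $\varphi$ and $\varphi^{-1}$ are nonsingular.*

1. *The map $\varphi^*$ is an isomorphism.*
2. *For each $k\in\{1,2,\dots,\infty\}$, $\varphi$ maps a conull subset of the set where $L^0(T^*X)$ has dimension $k$ onto a conull subset of the corresponding set in $Y$. On these subsets it preserves null sets in both directions.*
3. *Unless both modules are zero, $p=q$.*
4. *If $p=q>1$, then $L^p(T^*X)$ is reflexive if and only if $L^p(T^*Y)$ is.*
5. *If $p=q>1$, there are compact sets $H_j$ such that each $\varphi\colon H_j\to\varphi(H_j)$ is a quasiconformal homeomorphism, and a.e. curve of $X$ lies in $H_j$ for all large $j$.*

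**Corollary 5.** *For $p>n$, a homeomorphism of $\mathbb R^n$ preserves $p$-exceptional families in both directions if and only if it is locally bi-Lipschitz.*

For $n\ge2$ and $p\le n$, by contrast, such a homeomorphism can fail to be in $W^{1,1}$ on every open set (Example 8.1). Thus Theorem 1 does not follow by localizing [ILP] to open sets. Examples 8.2 and 8.3 show that the assumption $p>1$ in Theorem 3(a) and the multiplicity assumption in Theorem 2 cannot be dropped.

## 2. Preliminaries

We use $0\cdot\infty=0$ and write $\lambda$ for Lebesgue measure on $\mathbb R$. Let $L^p_+(X)$ be the set of everywhere defined Borel functions $h\colon X\to[0,\infty]$ with $\|h\|_p<\infty$. A *gauge* is such a function that has a positive lower bound on each bounded set.

For Borel $h\ge0$, put $\ell_h(\gamma)=\int_\gamma h\,ds$ if $\gamma$ is rectifiable, and $\ell_h(\gamma)=\infty$ otherwise. This is a Borel function on $C([0,1];X)$. Curves in $X$ have unit speed whenever we differentiate along them.

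We use the following standard facts [HKST2].

- **Fuglede's lemma.** A family is exceptional if and only if $\ell_h=\infty$ on it for some gauge $h$. In particular, a.e. curve has zero length in a given null set. So in statements about a.e. curve, measurable integrands may be replaced by Borel representatives.
- **Newtonian functions.** A function $f\in L^p$ lies in $N^{1,p}(X)$ if and only if it has a speed bound in $L^p$. The least one is its minimal weak upper gradient $\rho_f$, and $\|f\|_{N^{1,p}}^p=\|f\|_p^p+\|\rho_f\|_p^p$. For $p>1$, the image in $L^p$ of a closed ball of $N^{1,p}$ is closed.
- **Capacity.** The quantity $\operatorname{Cap}(E)=\operatorname{Cap}_p(E)=\inf\{\|v\|_{N^{1,p}}^p: v\ge1\text{ on }E\}$ is countably subadditive.

Eriksson-Bique and Poggi-Corradini [EP] proved that every $f\in N^{1,p}(X)$, $1\le p<\infty$, is *quasicontinuous*: it is continuous on the complement of an open set of arbitrarily small capacity. They assume that the measure has full support. The general case follows, since a.e. curve stays in the support and its complement is an open set of capacity zero. In particular, $f$ becomes Borel after a change on a set of capacity zero.

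Gigli's cotangent module $L^0(T^*X)$ is a complete $L^0$-normed module ([G]; the construction is the same for every $p\ge1$). It comes with a linear map $d$ on $N^{1,p}(X)$ such that $|df|=\rho_f$, and $df_1=df_2$ a.e. on $\{f_1=f_2\}$. The forms $\sum_i1_{E_i}df_i$, for finite Borel partitions $(E_i)$, are dense. The space $L^p(T^*X)$ consists of the forms with $|\omega|\in L^p$.

In a separable metric space with a dense sequence $(y_j)$, put $\eta_j=(1-\operatorname{dist}(\cdot,y_j))_+$. These $1$-Lipschitz functions generate the topology, and
$$\sup_j|\eta_j(y)-\eta_j(y')|=\min\{1,\operatorname{dist}(y,y')\}.\tag{6}$$
Hence $|\sigma'|=\sup_j|(\eta_j\circ\sigma)'|$ a.e. for every absolutely continuous curve $\sigma$.

Call a measurable $G\ge0$ *tame* if there are increasing measurable sets $U_n$ such that $G\in L^p(U_n)$ for every $n$ and a.e. curve lies in some $U_n$. Finite sums of tame functions are tame. A tame function has finite integral along a.e. curve.

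**Lemma 2.1.** (a) *If $\operatorname{Cap}(E_j)\le2^{-j}$, then a.e. curve meets only finitely many $E_j$.*

(b) *Let $w_1,w_2,\dots$ be bounded measurable functions with speed bounds in $L^p$. For every closed ball $D$ and $\varepsilon>0$, there is a compact $K\subset D$ with $\operatorname{Cap}(D\setminus K)<\varepsilon$ on which all the $w_i$ are continuous.*

*Proof.* (a) Choose $v_j\ge0$ with $v_j\ge1$ on $E_j$ and $\sum\|v_j\|_{N^{1,p}}<\infty$. For a.e. $\gamma$,
$$\sum_j\sup_\gamma v_j\le\sum_j\Big(\frac1{\operatorname{length}\gamma}\int_\gamma v_j\,ds+\int_\gamma\rho_{v_j}\,ds\Big)<\infty.$$

(b) Let $\chi=(1-\operatorname{dist}(\cdot,D))_+$. The functions $\chi w_i$ are Newtonian, hence quasicontinuous. For a nonempty compact $C_j\subset\operatorname{supp}\chi$, the function $\chi\min\{1,j\operatorname{dist}(\cdot,C_j)\}$ is $(j+1)$-Lipschitz and vanishes outside $\operatorname{supp}\chi\setminus C_j$. By inner regularity of $m_X$, we can therefore make the capacity of $D\cap\{\operatorname{dist}(\cdot,C_j)>1/j\}$ as small as we wish.

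Remove from $D$ these sets and the open sets given by quasicontinuity, with total capacity less than $\varepsilon$. What remains is closed and totally bounded. ∎

## 3. From finiteness to estimates

The basic lemma turns a finiteness statement into a linear bound by running back and forth along bad curves. A one-dimensional form of this device is classical in the study of compositions of functions of bounded variation; compare [J].

**Lemma 3.1.** *Let $Z$ be a complete separable metric space, and let $\varphi\colon X\to Z$ and $g\colon Z\to[0,\infty]$ be Borel. Suppose that for a.e. $\gamma$, the composition $\varphi\circ\gamma$ is a curve with $\ell_g(\varphi\circ\gamma)<\infty$.*

*Then there are a gauge $h$ and measurable functions $0\le u_1\le u_2\le\dots\le1$, each with upper gradient $h$, such that the sets $U_n=\{u_n>0\}$ cover $X$. If $\gamma$ is a unit speed curve with $\ell_h(\gamma)<\infty$, then $\gamma$ lies in some $U_n$, the curve $\varphi\circ\gamma$ is absolutely continuous, and for every $n$*
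$$(1+g\circ\varphi\circ\gamma)\,|(\varphi\circ\gamma)'|\le n\,h\circ\gamma\quad\text{a.e. on }\gamma^{-1}(U_n).\tag{7}$$

*Proof.* By Fuglede's lemma there is a gauge $h$ such that, whenever $\ell_h(\sigma)<\infty$, the composition $\varphi\circ\sigma$ is a curve and
$$L(\sigma):=\ell_{1+g}(\varphi\circ\sigma)<\infty.$$
Both $L$ and $\ell_h$ are additive under concatenation and invariant under reversal.

Let $B_n$ be the set of initial points of curves $\sigma$ with
$$\ell_h(\sigma)<1/n,\qquad L(\sigma)>n\,\ell_h(\sigma).$$
These sets decrease with $n$. Allowing constant curves, put
$$u_n(x)=\min\big\{1,\ \inf\{\ell_h(\alpha):\alpha\text{ joins }x\text{ to }B_n\}\big\}.$$
The functions $u_n$ increase with $n$, have upper gradient $h$, and vanish on $B_n$.

They are also measurable. The map $\sigma\mapsto\varphi\circ\sigma$ is Borel on $\{\ell_h<\infty\}\subset C([0,1];X)$, because evaluations generate the Borel sets of $C([0,1];Z)$. So $L$ is Borel there. Hence $B_n$ is analytic, and so is each set $\{u_n<c\}$.

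Suppose that $u_n(x)=0$ for all $n$. Taking $n=2^j$, we find curves $\alpha_j$ starting at $x$, and curves $\sigma_j$ starting at the end of $\alpha_j$, with
$$\ell_h(\alpha_j)<2^{-j},\qquad \ell_h(\sigma_j)<2^{-j},\qquad L(\sigma_j)>2^j\ell_h(\sigma_j).$$
The curve $\sigma_j$ is nonconstant, so $\ell_h(\sigma_j)>0$. Choose an integer $k_j$ with $2^{-j}\le k_j\ell_h(\sigma_j)\le2^{1-j}$.

Let $\beta_j$ be the loop that follows $\alpha_j$, runs forward and back along $\sigma_j$ exactly $k_j$ times, and returns along $\alpha_j$. Then
$$\ell_h(\beta_j)\le6\cdot2^{-j},\qquad L(\beta_j)\ge2.$$
We have $h\ge c>0$ on $B(x,1)$. So for large $j$ the loop $\beta_j$ stays in this ball and has length at most $6\cdot2^{-j}/c$. The concatenation of all the $\beta_j$, completed by the endpoint $x$, is therefore a rectifiable curve with finite $\ell_h$ and infinite $L$. This contradicts the choice of $h$. Thus the $U_n$ cover $X$.

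Now let $\ell_h(\gamma)<\infty$. Each $u_n\circ\gamma$ is continuous, so the sets $\gamma^{-1}(U_n)$ are relatively open. By compactness, $\gamma$ lies in some $U_n$. A subcurve $\sigma$ that lies in $U_n$ misses $B_n$. Cutting it into pieces with $\ell_h<1/n$ gives $L(\sigma)\le n\ell_h(\sigma)$. This proves absolute continuity, and Lebesgue differentiation gives (7). ∎

**Corollary 3.2.** *In Lemma 3.1, for every closed ball $D$ and $\varepsilon>0$ there is a compact $K\subset D$ such that $\operatorname{Cap}(D\setminus K)<\varepsilon$, $K$ lies in some $U_n$, and $\varphi|_K$ is continuous.*

*Proof.* By (7), the function $u_n\cdot(\eta_j\circ\varphi)$ has speed bound $(n+1)h$. Apply Lemma 2.1(b) to all these functions and all the $u_n$. The sets $K\cap U_n$ are open in $K$, so $K\subset U_n$ for some $n$. Dividing by $u_n$ shows that every $\eta_j\circ\varphi$ is continuous on $K$. ∎

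**Lemma 3.3.** *The differential extends uniquely to a linear map $d\colon\mathcal A(X)\to L^0(T^*X)$ with $df_1=df_2$ a.e. on $\{f_1=f_2\}$. For $f\in\mathcal A(X)$, the function $|df|$ is the least speed bound of $f$, and it is tame.*

*Proof.* Apply Lemma 3.1 to $f$, with $g=0$. Fix $x_0\in X$ and put
$$f_k=\big(1-\operatorname{dist}(\cdot,B(x_0,k))\big)_+\cdot\min\{1,ku_k\}\cdot\max\{-k,\min\{f,k\}\}.$$
The middle factor vanishes outside $U_k$. So (7) and the product rule along curves give $f_k\in N^{1,p}(X)$. Also $f_k=f$ on
$$E_k=B(x_0,k)\cap\{u_k\ge1/k\}\cap\{|f|\le k\},$$
and these sets increase to $X$. Define $df=df_k$ on $E_k$. Locality of $d$ on $N^{1,p}$ shows that this is well defined, linear and local. Uniqueness is clear.

For a.e. $\gamma$ we have $(f\circ\gamma)'=(f_k\circ\gamma)'$ a.e. on $\gamma^{-1}(E_k)$. Hence $|df|$ is a speed bound of $f$. If $G$ is another one, then $1_{E_k}\min\{G,\rho_{f_k}\}+1_{X\setminus E_k}\rho_{f_k}$ is a speed bound of $f_k$. So $|df|\le G$ a.e. on $E_k$. In particular, (7) gives $|df|\le nh$ a.e. on $U_n$, so $|df|$ is tame. ∎

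## 4. Proof of Theorem 1

By Fuglede's lemma, $\varphi$ is nonsingular if and only if it satisfies the hypothesis of Lemma 3.1 for every $g\in L^q_+(Y)$. Thus $\varphi$ is absolutely continuous along a.e. curve, and $\eta_j\circ\varphi\in\mathcal A(X)$. By (6) and Lemma 3.3,
$$\rho_\varphi:=\sup_j|d(\eta_j\circ\varphi)|\tag{8}$$
is the least speed bound of $\varphi$.

Given $g\in L^q_+(Y)$, take $h$ and $U_n$ from Lemma 3.1. By (7) and minimality,
$$(1+g\circ\varphi)\rho_\varphi\le nh\quad\text{a.e. on }U_n.\tag{9}$$
Taking $g=0$ shows that $\rho_\varphi<\infty$ a.e. Taking $g=\infty\cdot1_E$ for a Borel null set $E$ shows that $\rho_\varphi=0$ a.e. on $\varphi^{-1}(E)$. Hence $a\mapsto\rho_\varphi\,a\circ\varphi$ is a well defined map $L^0(m_Y)\to L^0(m_X)$. It preserves a.e. convergence, so it is continuous.

Let $f\in\mathcal A(Y)$, and let $g$ be a Borel representative of $|df|$. By Lemma 3.3, a.e. curve $\sigma$ in $Y$ satisfies
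$$|f(\sigma(t))-f(\sigma(s))|\le\ell_g(\sigma|_{[s,t]})<\infty\quad\text{for all }s<t.$$
Constant curves satisfy this too. By nonsingularity, it holds for $\sigma=\varphi\circ\gamma$ for a.e. $\gamma$. For these curves the middle term equals $\int_s^t(g\circ\sigma)|\sigma'|$. Therefore $f\circ\varphi\in\mathcal A(X)$, and it has speed bound $\rho_\varphi\,g\circ\varphi$. Thus
$$|d(f\circ\varphi)|\le\rho_\varphi\,|df|\circ\varphi.\tag{10}$$

The remaining step follows [G] and [ILP]. For a finite Borel partition $(E_i)$ of $Y$ and $f_i\in\mathcal A(Y)$, set
$$\varphi^*\Big(\sum_i1_{E_i}df_i\Big)=\sum_i1_{\varphi^{-1}(E_i)}\,d(f_i\circ\varphi).$$
By (10), the inequality in (4) holds for these forms. Passing to common refinements, it shows that $\varphi^*$ is well defined and linear. It also shows that $\varphi^*$ is continuous. So $\varphi^*$ extends uniquely to $L^0(T^*Y)$, and the inequality persists.

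Formula (3) holds for simple $a$, and hence for all Borel $a$ by pointwise approximation. The equality in (4) follows from (8), since $|d\eta_j|\le1$. Closure under composition is immediate from the definition, and functoriality follows from (3) and uniqueness. ∎

## 5. Functions that are not tame

The next lemma is used for both Theorem 2 and Theorem 3(b). Its first step is a special case of the duality between modulus and measures on curves [ADS]. We give a proof that includes $p=1$.

We use the minimax theorem [F] in the following form. Let $V$ be a compact convex subset of a Hausdorff topological vector space and let $\mathcal B$ be a convex set. If $\Psi\colon V\times\mathcal B\to\mathbb R$ is affine in each variable and lower semicontinuous in the first, then $\min_V\sup_{\mathcal B}\Psi=\sup_{\mathcal B}\min_V\Psi$.

**Lemma 5.1.** *Let $w\in\mathcal A(X)$, let $A\subset\{|dw|>0\}$ be a Borel set of positive measure, and let $\nu$ be a finite Borel measure on $\mathbb R$. There is a Borel function $\theta\colon\mathbb R\to[0,\infty)$, belonging to $L^r(\nu)$ for every $0<r<p$, such that $1_A(\theta\circ w)|dw|$ is not tame.*

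*Proof.* We may assume that $A$ is compact.

*Step 1: a measure on curves.* The curves for which $(w\circ\gamma)'\ne0$ on a positive measure subset of $\gamma^{-1}(A)$ form a nonexceptional family. Otherwise $1_{X\setminus A}|dw|$ would be a speed bound of $w$. By the one-dimensional area formula, a.e. such curve satisfies $\lambda(w(A\cap\operatorname{im}\gamma))>0$.

By Corollary 3.2 and Lemma 2.1(a), a.e. curve lies in one of countably many compact sets on which $w$ is continuous. So for one such set $K$ and some integer $k$, the family
$$\Gamma=\{\gamma\colon[0,1]\to K:\ \gamma\text{ is }k\text{-Lipschitz},\ \lambda(w(A\cap\operatorname{im}\gamma))\ge1/k\}$$
has positive modulus. Replace $A$ by $A\cap K$.

For compact $E\subset K$, the function $\gamma\mapsto\lambda(w(E\cap\operatorname{im}\gamma))$ is upper semicontinuous. Indeed, if an open set $O$ contains $w(E\cap\operatorname{im}\gamma)$, then $\gamma$ misses the compact set $E\setminus w^{-1}(O)$, and so do all nearby curves. By Arzelà–Ascoli, $\Gamma$ is therefore compact.

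Let $b\in C(K)$ satisfy $b\ge0$ and $\|b\|_{L^p(K)}\le1$. Then $\ell_b$ is bounded and lower semicontinuous on $\Gamma$, and $\min_\Gamma\ell_b\le(\operatorname{Mod}_p\Gamma)^{-1/p}$. Apply the minimax theorem to $\int\ell_b\,d\pi$, where $\pi$ ranges over the probability measures on $\Gamma$. We obtain one measure $\pi$ with $\int\ell_b\,d\pi\le C\|b\|_{L^p(K)}$ for all nonnegative $b\in C(K)$. By $L^p$ duality, there is a nonnegative $\beta\in L^{p'}(K)$ with
$$\int\ell_b\,d\pi=\int_K b\,\beta\,dm_X.\tag{11}$$
Both sides are integrals of $b$ against finite measures, so (11) holds for all Borel $b\ge0$. Applying it to gauges shows that whatever holds for a.e. curve holds for $\pi$-a.e. curve.

Choose increasing compact sets $A_M\subset A\cap\{\beta\le M|dw|^{p-1}\}$ whose union is conull in $A$. For $\pi$-a.e. $\gamma$, the function $w$ is absolutely continuous along $\gamma$, and $\gamma$ has zero length in $A\setminus\bigcup A_M$. Hence
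$$\lambda(w(A_M\cap\operatorname{im}\gamma))\uparrow\lambda(w(A\cap\operatorname{im}\gamma))\ge1/k.$$
Fix $M$ such that, with $T_\gamma=w(A_M\cap\operatorname{im}\gamma)$, the set $\Gamma'=\{\gamma\in\Gamma:\lambda(T_\gamma)\ge1/(2k)\}$ has positive $\pi$-measure.

*Step 2: construction of $\theta$.* For positive integers $i,P$ and $0\le l<2^i$, put
$$S(i,P,l)=\{s\in\mathbb R: Ps\in[l2^{-i},(l+1)2^{-i}]+\mathbb Z\}.$$
For every $\gamma$, we have $\lambda(T_\gamma\cap S(i,P,l))\to2^{-i}\lambda(T_\gamma)$ as $P\to\infty$. Choose $P_i$ so that
$$\lambda(T_\gamma\cap S(i,P_i,l))\ge2^{-i}/(4k)\quad\text{for all }l,$$
for all $\gamma\in\Gamma'$ outside a set of $\pi$-measure at most $2^{-i}$.

Each point lies in at most two of these $2^i$ sets. So one of them, $S_i$, satisfies $\nu(S_i)\le2^{1-i}\nu(\mathbb R)$. Put
$$\theta=\Big(\sum_i2^i1_{S_i}\Big)^{1/p}.$$
By Borel–Cantelli, $\theta$ is finite $\lambda$-a.e. Redefine it to be zero where it is infinite. For $0<r<p$,
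$$\int\theta^r\,d\nu\le\sum_i2^{ir/p}\nu(S_i)<\infty.$$
Borel–Cantelli for $\pi$ gives
$$\int_{T_\gamma}\theta^p\,d\lambda=\infty\quad\text{for $\pi$-a.e. }\gamma\in\Gamma'.\tag{12}$$

*Step 3.* Suppose that $1_A(\theta\circ w)|dw|$ is tame, with sets $U_n$. Enlarging them by null sets, we may take them Borel. Put $b_n=1_{U_n\cap A_M}(\theta\circ w)^p|dw|$. By (11),
$$\int\ell_{b_n}\,d\pi\le M\int_{U_n\cap A}(\theta\circ w)^p|dw|^p\,dm_X<\infty.$$
Thus $\pi$-a.e. $\gamma$ lies in some $U_n$ and has $\ell_{b_n}(\gamma)<\infty$. The area formula then gives $\int_{T_\gamma}\theta^p\,d\lambda\le\ell_{b_n}(\gamma)<\infty$, contradicting (12). ∎

## 6. Proof of Theorem 2

By hypothesis, $\eta_j\circ\varphi\in\mathcal A(X)$. Fix finite Borel representatives $r_j$ of $|d(\eta_j\circ\varphi)|$ and a gauge $g$ on $Y$. Put
$$\rho=\sup_jr_j,\qquad G=(g\circ\varphi)\rho.$$
We show that $G$ is tame, and then deduce nonsingularity.

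**Step 1.** *Let $\tau\colon X\to[0,\infty)$ be Borel, with $\tau\le G$ and with $\varphi$ injective on $A=\{\tau>0\}$. Then there is a bounded continuous $f\in N^{1,q}(Y)$ with $|d(f\circ\varphi)|\ge\tau$ a.e.*

The construction is in the spirit of Alberti's Lusin-type theorem for gradients [A]. Let $\mu$ be the image under $\varphi$ of a finite measure equivalent to $m_X|_A$. For every $x\in A$ there are an index $j$ and a rational $c>0$ with
$$c\le3g(\varphi(x)),\qquad c\,r_j(x)\ge2\tau(x).\tag{13}$$

Starting from $f_0=0$ and $C_0=\emptyset$, we construct Lipschitz functions $f_k$ with bounded support and increasing compact sets $C_k\subset Y$ such that, for $k\ge1$:

1. $\mu(Y\setminus C_k)\le2^{-k}$.
2. $|d(f_k\circ\varphi)|\ge\tau$ a.e. on $\varphi^{-1}(C_k)$.
3. $f_k-f_{k-1}$ vanishes on $C_{k-1}$, and its supremum norm and $L^q$ norm are at most $2^{-k}$.
4. $f_k-f_{k-1}$ has a weak upper gradient $3g1_{C_k\setminus C_{k-1}}+e_k$, where $e_k\ge0$ and $\|e_k\|_q\le2^{-k}$.

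Suppose stage $k-1$ is complete, and fix a Borel representative of $|d(f_{k-1}\circ\varphi)|$. Partition $A\setminus\varphi^{-1}(C_{k-1})$ into Borel sets $A_0,A_1,\dots$ as follows. On $A_0$ we have $|d(f_{k-1}\circ\varphi)|\ge\tau$. On each $A_i$ with $i\ge1$ we have $|d(f_{k-1}\circ\varphi)|<\tau$, and (13) holds with a fixed pair $(j_i,c_i)$.

By injectivity and the Lusin–Souslin theorem [K], the sets $\varphi(A_i)$ are disjoint Borel subsets of $Y\setminus C_{k-1}$. Choose finitely many compact sets $K_i\subset\varphi(A_i)$, $0\le i\le I$, so that $C_k=C_{k-1}\cup\bigcup K_i$ satisfies property 1.

For $1\le i\le I$, choose pairwise disjoint bounded open sets $O_i\supset K_i$ that miss $C_{k-1}\cup K_0$. Choose Lipschitz functions $\chi_i\colon Y\to[0,1]$ equal to $1$ on $K_i$ and to $0$ outside $O_i$. With $s_\delta(t)=\operatorname{dist}(t,\delta\mathbb Z)$, put
$$f_k=f_{k-1}+\sum_{i=1}^Ic_i\,\chi_i\cdot(s_\delta\circ\eta_{j_i}).$$
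Since $c_i\le3g$ on $K_i$, the upper gradient bound in property 4 holds with
$$e_k=\sum_{i=1}^Ic_i\big(1_{O_i\setminus K_i}+\delta\operatorname{Lip}(\chi_i)1_{O_i}\big).$$
Choosing first the measures $m_Y(O_i\setminus K_i)$ small, and then $\delta$ small, gives properties 3 and 4.

Property 2 holds on $\varphi^{-1}(C_{k-1}\cup K_0)$ by locality. For $w\in\mathcal A(X)$ we have $|d(s_\delta\circ w)|=|dw|$, because these two functions have the same speed along a.e. curve. For $i\ge1$ we have $A\cap\varphi^{-1}(K_i)\subset A_i$. On this set, locality and (13) give
$$|d(f_k\circ\varphi)|\ge c_ir_{j_i}-|d(f_{k-1}\circ\varphi)|\ge\tau\quad\text{a.e.}$$
Outside $A$ we have $\tau=0$. This completes the induction.

The uniform limit $f$ of the $f_k$ is bounded, continuous and in $L^q$. It has weak upper gradient $3g+\sum e_k\in L^q$. Since $f=f_k$ on $C_k$, properties 1 and 2 and locality prove Step 1.

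**Step 2.** By the Lusin–Novikov theorem [K], $X$ can be partitioned into $N$ Borel sets on each of which $\varphi$ is injective. Step 1 and Lemma 3.3 therefore show that every finite Borel function $\tau$ with $0\le\tau\le G$ is tame.

Suppose $m_X(\{G=\infty\})>0$. Then $A=\{G=\infty\}\cap\{r_j>0\}$ has positive measure for some $j$. Lemma 5.1, applied to $w=\eta_j\circ\varphi$, gives a finite function that vanishes outside $A$ and is not tame. This is a contradiction. So $G$ is finite a.e., and hence tame.

**Step 3.** For a.e. $\gamma$ we have $\ell_G(\gamma)<\infty$, and every $\eta_j\circ\varphi\circ\gamma$ is absolutely continuous with speed at most $\rho\circ\gamma$. Then $\varphi\circ\gamma$ is continuous, so $g$ has a positive lower bound on its image. It follows that $\rho\circ\gamma$ is integrable.

By (6), $\varphi\circ\gamma$ is absolutely continuous with speed at most $\rho\circ\gamma$. Hence $\ell_g(\varphi\circ\gamma)\le\ell_G(\gamma)<\infty$. Since the gauge $g$ was arbitrary, $\varphi$ is nonsingular. ∎

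## 7. Proofs of Theorem 3 and the corollaries

**Proof of Theorem 3(a).** Suppose the sets $F$ exist. Take $F_j$ for the closed ball of radius $j$ about a fixed point, with $\varepsilon=2^{-j}$. By Lemma 2.1(a), a.e. curve lies in $F_j$ for all large $j$. By (5), the curves in $F_j$ whose images lie in a given exceptional family form an exceptional family. So $\varphi$ is nonsingular.

Conversely, let $\varphi$ be nonsingular. The sets in (9) depend on $g$, and we must remove this dependence. The argument is modelled on the minimax proofs of the Nikishin–Maurey factorization theorems.

Fix $D$ and $\varepsilon$. Let $V$ be the image in $L^p(m_X)$ of
$$\{v\in N^{1,p}(X):0\le v\le1,\ \|v\|_{N^{1,p}}^p\le\varepsilon\}.$$
Since $p>1$, this convex bounded set is closed and weakly compact. Let $\mathcal G=\{a\in L^{q/p}_+(Y):\|a\|_{q/p}\le1\}$, which is convex because $q\ge p$. Put
$$\Phi(v,a)=\int_D(1-v)(a\circ\varphi)\rho_\varphi^p\,dm_X.$$

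First, $\inf_V\Phi(\cdot,a)<\infty$ for each $a\in\mathcal G$. To see this, apply Corollary 3.2 with $g=a^{1/p}$ to get a compact set $K\subset U_n$ with $\operatorname{Cap}(D\setminus K)<\varepsilon$. Choose $v\in V$ equal to $1$ on $D\setminus K$. Then (9) gives $\Phi(v,a)\le n^p\|h\|_p^p$.

Second,
$$M:=\sup_{a\in\mathcal G}\inf_{v\in V}\Phi(v,a)<\infty.$$
Otherwise there are $a_j\in\mathcal G$ with $\inf_V\Phi(\cdot,a_j)\ge4^j$. Then $a=\sum_{j\ge1}2^{-j}a_j$ lies in $\mathcal G$ and has $\Phi(v,a)=\infty$ for all $v\in V$, which we have just excluded.

Third, let $\mathcal B$ be the set of bounded Borel functions $b$ on $D$ such that $0\le b\le(a\circ\varphi)\rho_\varphi^p$ for some $a\in\mathcal G$. This set is convex. The function $\Psi(v,b)=\int_D(1-v)b\,dm_X$ is finite, affine in each variable, and weakly continuous in $v$. Also $\sup_{\mathcal B}\min_V\Psi\le M$. The minimax theorem gives a single $v\in V$ with $\Psi(v,b)\le M$ for all $b\in\mathcal B$. By monotone convergence and homogeneity,
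$$\int_{D\cap\{v\le1/2\}}(g\circ\varphi)^p\rho_\varphi^p\,dm_X\le2M\|g\|_q^p\quad\text{for all }g\in L^q_+(Y).\tag{14}$$

Take a Newtonian representative of $v$ with values in $[0,1]$. Then $\operatorname{Cap}\{v>1/2\}\le2^p\varepsilon$. By Lemma 2.1(b) and Corollary 3.2, there is a compact $K\subset D$ with $\operatorname{Cap}(D\setminus K)<2\varepsilon$ on which $v$ and $\varphi$ are continuous. The set $F=K\cap\{v\le1/2\}$ is compact, and $\operatorname{Cap}(D\setminus F)<(2+2^p)\varepsilon$.

Let $\Gamma$ be a family in $F$. If $g$ is admissible for $\varphi\Gamma$, then $1_F(g\circ\varphi)\rho_\varphi$ is admissible for $\Gamma$ outside an exceptional subfamily. So (14) gives (5). Together with (4), it also gives the bound for $1_F\varphi^*$. Rescaling $\varepsilon$ finishes the proof. ∎

**Proof of Theorem 3(b).** Exceptional families contain no constant curves, so a map that is constant along a.e. curve is nonsingular.

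Conversely, let $\varphi$ be nonsingular, and suppose that $\rho_\varphi$ is not zero a.e. By (8) and locality, for some $w=\eta_j\circ\varphi$ the set $A=\{|dw|>0\}\cap\{w>0\}$ has positive measure. Let $\nu$ be the image under $\eta_j$ of the finite measure $m_Y|_{\{\eta_j>0\}}$, and take $\theta$ from Lemma 5.1.

Since $q<p$, the function $g=1_{\{\eta_j>0\}}\,\theta\circ\eta_j$ lies in $L^q_+(Y)$. By (9), $(g\circ\varphi)\rho_\varphi$ is tame. But it dominates $1_A(\theta\circ w)|dw|$, a contradiction. Hence $\rho_\varphi=0$ a.e. ∎

**Proof of Corollary 4.** Let $\psi=\varphi^{-1}$. Functoriality gives $\psi^*=(\varphi^*)^{-1}$, which proves item 1.

Let $X_+$ and $Y_+$ be the complements of the zero-dimensional parts. Since $\varphi^*$ is onto, (4) shows that $\rho_\varphi>0$ a.e. on $X_+$, and that $\varphi(x)\in Y_+$ for a.e. $x\in X_+$. The symmetric statements hold for $\psi$. Thus $X'=X_+\cap\varphi^{-1}(Y_+)$ is conull in $X_+$, and $Y'=\varphi(X')$ is conull in $Y_+$.

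By Theorem 1, $\varphi\colon X'\to Y'$ preserves null sets in both directions. So composition with $\varphi$ is a ring isomorphism $L^0(Y')\to L^0(X')$. By (3) and continuity, $\varphi^*$ is an isomorphism of topological modules over this ring isomorphism. It therefore carries local bases to local bases, as does its inverse. This proves item 2.

If $p\ne q$, Theorem 3(b) shows that one of the isomorphisms $\varphi^*$, $\psi^*$ is zero. This proves item 3.

Let $p=q>1$, and write $\psi_*(m_Y|_{Y'})=J\,m_X|_{X'}$. Up to a null set, partition $X'$ into countably many Borel sets $E_i$ on each of which $J$, $1/J$, $\rho_\varphi$ and $\rho_\psi\circ\varphi$ are bounded. By (4) for both maps, $\varphi^*$ is a Banach space isomorphism from $1_{\varphi(E_i)}L^p(T^*Y)$ onto $1_{E_i}L^p(T^*X)$. An $\ell^p$-sum is reflexive if and only if all its summands are. This proves item 4.

For item 5, take compact sets $F_j$ for $\varphi$ and $F_j'$ for $\psi$, as at the start of the proof of Theorem 3(a). Put $H_j=F_j\cap\varphi^{-1}(F_j')$. This set is compact, and (5) holds on it in both directions. Nonsingularity and injectivity show that a.e. curve lies in $H_j$ for all large $j$. ∎

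**Proof of Corollary 5.** Locally bi-Lipschitz homeomorphisms preserve exceptional families.

For the converse, all points of $\mathbb R^n$ have the same positive capacity when $p>n$. So (14) holds over all of $D$ when $\varepsilon$ is small. We finish with the classical argument for $p$-capacity distortion; compare [Ge]. For a closed ball $B\subset D$ of radius $r$, take $g=1_{\varphi(B)}$ in (14) and apply Morrey's inequality:
$$(\operatorname{diam}\varphi B)^p\le Cr^{p-n}\int_B\rho_\varphi^p\le C'r^{p-n}(\operatorname{diam}\varphi B)^n.$$
Thus $\varphi$ is locally Lipschitz, and the same holds for $\varphi^{-1}$. ∎

## 8. Examples

**Example 8.1.** *Let $n\ge2$ and $1\le p\le n$. There is a homeomorphism of $\mathbb R^n$ that preserves $p$-exceptional families in both directions and is in $W^{1,1}$ on no nonempty open set.*

Let $(x_j)$ be dense and let $\varphi_0$ be the identity. We construct bi-Lipschitz diffeomorphisms $\varphi_j$ and numbers $\delta_j>0$ inductively.

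Since $p\le n$, there is an open ball $B_j$ centred at $x_j$ such that both $B_j$ and $\varphi_{j-1}(B_j)$ have capacity at most $2^{-j}$ and diameter at most $2^{-j}\min\{1,\delta_1,\dots,\delta_{j-1}\}$. Put $\varphi_j=\varphi_{j-1}\circ T_j$, where $T_j$ is a smooth twist compactly supported in $B_j$, strong enough that $\int_{B_j}|D\varphi_j|>j$. By lower semicontinuity, there is $\delta_j>0$ such that every continuous map uniformly within $\delta_j$ of $\varphi_j$ has total variation greater than $j$ on $B_j$.

The maps $\varphi_j$ and their inverses converge uniformly, so the limit $\varphi$ is a homeomorphism. Its total variation on $B_j$ exceeds $j$. Every nonempty open set contains infinitely many $B_j$, so $\varphi$ is nowhere $W^{1,1}$.

On the other hand, $\varphi=\varphi_k$ outside $\bigcup_{j>k}B_j$. By Lemma 2.1(a), along a.e. curve $\varphi$ agrees with one of the bi-Lipschitz maps $\varphi_k$. So $\varphi$ is nonsingular. The same argument with the sets $\varphi_{j-1}(B_j)$ applies to $\varphi^{-1}$.

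**Example 8.2.** *Theorem 3(a) fails for $p=q=1$.*

Glue segments $I_i$ of length $2^{-i}$, $i\ge0$, at a common endpoint $o$, and use the path metric. Let $X$ and $Y$ be this compact space, with measures of density $2^{-i}$ and $4^{-i}$ on $I_i$ respectively. Let $\varphi$ be the identity.

Given $g\in L^1_+(Y)$, choose a segment $J_i\subset I_i$ starting at $o$, of length $\delta_i>0$, with $\int_{J_i}g\,dm_X\le2^{-i}$. Then
$$h=\sum_i\big((g+\delta_i^{-1})1_{J_i}+2^{-i}g1_{I_i}\big)\in L^1_+(X).$$
A curve with finite $\ell_h$ crosses only finitely many $J_i$, so it meets only finitely many $I_i\setminus J_i$. Hence $g\le Ch$ on it, for some $C$. Thus $\varphi$ is nonsingular.

A single subsegment of $I_i$ has $1$-modulus $2^{-i}$ in $X$ and $4^{-i}$ in $Y$. So if (5) holds on $F$, then $X\setminus F$ is dense in $I_i$ for large $i$. Newtonian functions are absolutely continuous on each $I_i$. If $v\ge1$ outside $F$, it follows that $v(o)\ge1$, and so
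$$\|v\|_{N^{1,1}}\ge\int_{I_0}(|v|+|v'|)\ge1.$$
Therefore $\operatorname{Cap}_1(X\setminus F)\ge1$.

**Example 8.3.** *Theorem 2 fails without the multiplicity assumption.*

Let $p=q=2$. Let $Y=\prod_{i\ge1}\mathbb R/2^{-i}\mathbb Z$, with the $\ell^2$ product metric and Haar probability measure. Give $\Omega=Y\times\{\pm1\}^{\mathbb N}$ the product probability measure and the square root of a compatible metric. Put $X=\Omega\times[0,1]$, so that every rectifiable curve lies in one segment $\{z\}\times[0,1]$. Define the continuous map
$$\varphi(y,\epsilon,t)=(y_i+t\epsilon_i)_i.$$
The segments have positive modulus. The image of each has length at least $\sqrt k$ for every $k$, as one sees from the first $k$ coordinates. Nonrectifiable curves form an exceptional family, so $\varphi$ is not nonsingular.

Let $f\in N^{1,2}(Y)$ be continuous, with upper gradient $g\in L^2$. Take an approximate identity of smooth probability densities $\kappa_k$, each depending on finitely many coordinates. Then $f_k=f*\kappa_k\to f$ uniformly, and $|\nabla f_k|\le g*\kappa_k$. By translation invariance and orthogonality of the signs,
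$$\int_X|\partial_t(f_k\circ\varphi)|^2\,dm_X=\int_Y|\nabla f_k|^2\,dm_Y\le\|g\|_2^2.$$
By Fatou's lemma, $f\circ\varphi$ is absolutely continuous on almost every segment, with $\partial_t(f\circ\varphi)\in L^2(X)$. Hence $f\circ\varphi\in N^{1,2}(X)$ for every such $f$.
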